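\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\bO}{\mathcal{O}}
\newcommand{\lab}{\operatorname{lab}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}

\title{Fully Connected Staged Self-Assembly without Scaling:\\ Optimal Bounds on Stages and Bins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In staged self-assembly, square tiles with glues on their sides are mixed in separate bins over a sequence of stages. Demaine, Fekete, Scheffer and Schmidt showed how to build a fully connected copy of any polyomino with $k$ vertices in an $n\times n$ box with $\bO(1)$ glues, $\bO(\log^2 n)$ stages and $\bO(k)$ bins. Their constructions scale the shape by 3 at temperature $\tau=2$ and by 6 at $\tau=1$. We show that no scaling is needed: every polyomino, with or without holes, can be assembled fully connected at $\tau=1$ with $\bO(1)$ glues, $\bO(\log n)$ stages and $\bO(k/\log k)$ bins. More generally, with $b\ge C\log k$ bins, the worst-case number of stages for unscaled assembly is
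\[
\Theta\Big(\frac{k\log(2+n^2/k)}{b\log b}+\log n\Big),
\]
where the lower bound holds at every temperature. At scale factor 2, the upper bound holds with 19 glues.
\end{abstract}

\section{Introduction}

Tile self-assembly, introduced by Winfree~\cite{Win}, studies how unit squares form a shape when they stick to each other along matching glues. Since distinct glues are costly to engineer, Demaine et al.~\cite{DDF} proposed the \emph{staged} model. Here the set of glues is fixed, and the shape is encoded in the order in which the contents of bins are mixed. The main costs are the number of \emph{stages} and the number of \emph{bins}.

A spanning tree construction in~\cite{DDF} builds every polyomino with two glues, but leaves many neighboring tiles unbonded. It is harder to obtain a \emph{fully connected} assembly, in which all neighbors are bonded, because partial assemblies then expose many copies of the same glue and may attach in the wrong position. In~\cite{DDF}, full connectivity was achieved for monotone shapes, and for hole-free shapes scaled by 2. Demaine, Fekete, Scheffer and Schmidt~\cite{DFSS} achieved it for all polyominoes in $\bO(\log^2 n)$ stages and $\bO(k)$ bins, with scale factor 3 at $\tau=2$ and 6 at $\tau=1$. They asked whether $o(\log^2 n)$ stages are possible at no other cost, and whether shapes with many vertices can be built with fewer bins.

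\step{Our results.}
Throughout, $P$ is a polyomino with $k$ vertices whose smallest bounding square has side $n$, and
\[
H=k\log(2+n^2/k).
\]
We prove the following for systems with a constant number of glues and tile types.
\begin{enumerate}
\item There is a constant $C$ such that for all $b\ge C\log k$, the polyomino $P$ can be assembled \emph{at scale 1}, fully connected and at $\tau=1$, with $b$ bins and $\bO(H/(b\log b)+\log n)$ stages (Theorem~\ref{th:main}). In particular, $\bO(\log n)$ stages and $\bO(\min\{k/\log k,\ n^2/\log^2 n\})$ bins suffice.
\item At scale 1 this trade-off is optimal for all $n$, $k$ and $b$ in its range, at every temperature (Theorem~\ref{th:lower}).
\item At scale 2 the same upper bound holds with 19 glues (Theorem~\ref{th:two}). This improves on the $\tau=1$ result of~\cite{DFSS} for general shapes in stages, bins, scale and glues at once.
\end{enumerate}
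Thus both questions of~\cite{DFSS} have a positive answer; see Table~\ref{tab}. To our knowledge, it was not known that all polyominoes can be assembled fully connected at scale 1 with $\bO(1)$ glues in any number of stages. The main new ingredient is a property of the square grid: deleting two independent sets turns any polyomino into a connected shape whose only cycles are disjoint $2\times2$ squares. The number of glues in our unscaled construction is a large constant, which we have not optimized. Like the constructions for general shapes in~\cite{DFSS}, ours are not planar, i.e., tiles may be placed into enclosed gaps.

\begin{table}[t]
\centering\small
\begin{tabular}{l|c|c|c|c|c|c}
\textbf{Shapes}&\textbf{Glues}&\textbf{Bins}&\textbf{Stages}&$\tau$&\textbf{Scale}&\textbf{Conn.}\\\hline
Arbitrary \cite{DDF}&2&$\bO(\log n)$&$\bO(\text{diameter})$&1&1&partial\\
Monotone \cite{DDF}&9&$\bO(n)$&$\bO(\log n)$&1&1&full\\
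Hole-free \cite{DDF}&8&$\bO(N)$&$\bO(N)$&1&2&full\\
Arbitrary \cite{DFSS}&6&$\bO(k)$&$\bO(\log^2 n)$&2&3&full\\
Arbitrary \cite{DFSS}&20&$\bO(k)$&$\bO(\log^2 n)$&1&6&full\\\hline
Arbitrary (Sect.~\ref{s:main})&$\bO(1)$&$\bO(k/\log k)$&$\bO(\log n)$&1&1&full\\
Arbitrary (Sect.~\ref{s:two})&19&$\bO(k/\log k)$&$\bO(\log n)$&1&2&full\\
Arbitrary (Sect.~\ref{s:main}, \ref{s:lower})&$\bO(1)$&$b\ge C\log k$&$\Theta(\frac{H}{b\log b}+\log n)$&1&1&full
\end{tabular}
\caption{Earlier and new results. All use $\bO(1)$ tile types; $N$ is the number of pixels.}
\label{tab}
\end{table}

\step{Related work.}
Chalk et al.~\cite{CMS1} give nearly tight bounds in terms of Kolmogorov complexity, at $\tau=2$ and with a scale factor that depends on the shape. In~\cite{CMS2} they determine the stage complexity of the $1\times n$ line, which is $\Theta(\log n)$ for $\bO(1)$ tile types; see also Prasad and Tidor~\cite{PT}. They also build a restricted class of ``hefty'' shapes at constant scale with $\bO(\sqrt k)$ bins and $\bO(\log n)$ stages. Counting mix graphs, as in~\cite{DDF,CMS1}, gives a lower bound of $\Omega(H/b^2)$ stages. Our lower bound shows that unscaled assembly is much more expensive than this. Its exchange argument is in the spirit of the connection between staged assembly and context-free grammars~\cite{DEIW,Wins}.

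We use several known ideas. Building a backbone first and filling it in afterwards, giving it glues that stay inactive in the meantime, and splitting trees alternately at two kinds of medians all come from~\cite{DFSS}. Doubling lines with three glues is from~\cite{DDF}. To save bins we use table lookup~\cite{ADKF} and shared tables of digits, as in Yao's evaluation of powers~\cite{Yao}.

\section{The Staged Assembly Model}

We use the model of~\cite{DDF,DFSS}. We write $\log x$ for $\max\{1,\log_2x\}$.

\paragraph{Polyominoes.}
A \emph{polyomino} is a finite connected set of unit squares, called \emph{pixels}, which we identify with points of $\mathbb Z^2$. We view every set of pixels as a graph in which pixels with a common side are joined by an edge. The \emph{vertices} of a polyomino are the corners of its boundary. A \emph{bar} is a maximal vertical path of its pixels; \emph{rows} and \emph{columns} are those of the grid. The \emph{cycle rank} of a connected graph with $v$ nodes and $e$ edges is $e-v+1$. Scaling $P$ by 2 replaces each pixel by a $2\times2$ block and gives $P^2$.

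\paragraph{Tiles and supertiles.}
A \emph{tile} is a non-rotatable unit square with a glue on each side. Abutting sides with equal glues \emph{bind} with the strength of that glue. The null glue has strength 0 and is not counted. A \emph{supertile} is a connected arrangement of tiles, up to translation. It is \emph{fully connected} if all adjacent tiles bind with positive strength. Two supertiles \emph{combine} at temperature $\tau$ if they can be placed without overlap so that the bonds between them have total strength at least $\tau$.

\paragraph{Staged assembly systems.}
A \emph{bin} has a set of \emph{input} supertiles, each in unlimited supply. A supertile is \emph{producible} in the bin if it is an input or a combination of two producible supertiles. It is \emph{terminal} if, in addition, it combines with no producible supertile. Unbounded growth is not allowed: each bin must have finitely many producible supertiles.

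A system with $s$ stages and $b$ bins has $b$ bins in each stage, followed by one output bin. The inputs of a bin are single tiles and all terminal supertiles of a chosen set of bins of the previous stage. The system \emph{assembles} $P$ if all terminal supertiles of the output bin have shape $P$.

In our constructions all glues have strength 1, and every bin has exactly one terminal supertile. A terminal supertile does not combine with itself, so it can be stored in one bin for any number of stages. Multiplying all strengths by $\tau$ transfers the constructions to temperature $\tau$.

\section{Fully Connected Constructions for $\tau=1$}

We first show how to complete a connected subset of $P$, the backbone, if all other pixels are close to it (Section~\ref{s:fill}). We then find a backbone that is nearly a tree and consists of $\bO(k)$ periodic parts (Section~\ref{s:back}), and we assemble it (Section~\ref{s:asm}).

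\subsection{Filling in a Backbone}\label{s:fill}

A \emph{ranking of depth $D$} is a map $\rho:P\to\{0,\dots,D\}$ with three properties:
\begin{itemize}
\item the \emph{backbone} $S=\rho^{-1}(0)$ is nonempty and connected;
\item adjacent pixels have different ranks, unless both are in $S$;
\item every pixel outside $S$ has a neighbor of smaller rank.
\end{itemize}

We define a \emph{label} $\lab(q)$ for each $q\in P\setminus S$, in order of decreasing rank. It consists of $\rho(q)$ and one entry for each of the four directions $d$. The entry is ``absent'' if $q+d\notin P$, it is ``earlier'' if $\rho(q+d)<\rho(q)$, and otherwise it is $\lab(q+d)$.

An edge between $p$ and $q=p+d$ with $\rho(p)<\rho(q)$ gets the \emph{filling glue} $(\lab(q),d)$. We call the side of $p$ on this edge a \emph{socket} and the side of $q$ a \emph{plug}. Sides on the boundary of $P$ get the null glue. The following facts are immediate.
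\begin{itemize}
\item The number of filling glues is bounded by a function of $D$.
\item The label of $q$ determines the tile at $q$.
\item The filling glues at $p$ depend only on $P$ and $\rho$ within distance $D+1$ of $p$.
\item Two sockets with the same glue face the same direction, so they never bind. The same holds for two plugs.
\end{itemize}
The \emph{outer glues} of $S$ are those on sides that do not face a pixel of $S$. These sides are sockets or null, so they never bind to each other.

\begin{lemma}\label{l:fill}
A fully connected supertile with shape $S$ and these outer glues can be completed to a fully connected supertile with shape $P$ in $D$ stages and one bin.
\end{lemma}

\begin{proof}
Suppose that all pixels of rank less than $r$ have been assembled. We mix this supertile with the tile types of the pixels of rank $r$. Call a supertile \emph{large} if it consists of all pixels of rank less than $r$ and some correctly tiled pixels of rank $r$.

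A large supertile exposes only sockets and null sides, so two large supertiles do not combine. The plugs of a new tile have labels of rank $r$ and its sockets have labels of higher rank, so two new tiles do not combine. Hence every combination puts the plug of a new tile into a socket of a large supertile. The glue of this socket contains the label of the pixel it faces, so the tile is the correct one, and the result is large.

Conversely, every missing pixel of rank $r$ faces a socket, so its tile can attach. The only terminal supertile therefore consists of all pixels of rank at most $r$, and it is fully connected.
\end{proof}

\subsection{Definition and Construction of the Backbone}\label{s:back}

Color the pixels black and white like a checkerboard.

\begin{lemma}\label{l:tree}
Every polyomino $Q$ contains a set $X_B$ of black pixels and a set $X_W$ of white pixels with the following properties. Both $Q\setminus X_B$ and $S=Q\setminus(X_B\cup X_W)$ are connected, and $|X_B|+|X_W|$ is at most the cycle rank of $Q$. Every maximal 2-connected subgraph of $S$ with at least three pixels is a $2\times2$ square whose pixels have degree three in $S$.
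\end{lemma}

In particular, these squares are disjoint, and contracting them turns $S$ into a tree.

\begin{proof}
Call a pixel of the current shape \emph{removable} if it has degree at least two and is not a cut pixel, i.e., its deletion leaves the shape connected. Delete removable black pixels one at a time until none is left. Then do the same with white pixels. Each deletion keeps the shape connected and lowers the cycle rank.

No black pixel becomes removable in the second phase. Indeed, degrees never increase. If $v$ is a cut pixel and $w$ is removable, then $w$ has a neighbor other than $v$. So deleting $w$ destroys no component of the shape without $v$, and $v$ remains a cut pixel. Thus every pixel of degree at least two in $S$ is a cut pixel.

Let $B$ be a maximal 2-connected subgraph with at least three pixels. Each $v\in B$ is a cut pixel, and $B-v$ is connected. So $v$ has a neighbor $a(v)\in S\setminus B$ such that every path in $S$ from $a(v)$ to $B-v$ passes through $v$.

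Let $v=(0,0)$ be the leftmost pixel in the bottom row of $B$. Then $(1,0)$ and $u=(0,1)$ belong to $B$, and after a reflection we may assume $a(v)=(-1,0)$. The pixel $(-1,1)$ is not in $S$, because it is adjacent to both $a(v)$ and $u$. Since $u$ needs two neighbors in $B$ as well as $a(u)$, its neighbors in $S$ are exactly $v$, $(1,1)$ and $(0,2)$. The pixel $(1,1)$ is adjacent to $(1,0)\in B$, so it is not $a(u)$. Hence $a(u)=(0,2)$ and $(1,1)\in B$.

This is the configuration we had at $v$, rotated by $90^\circ$ about the center of the square $\{0,1\}^2$. Repeating the argument three times shows that each pixel of this square has degree three in $S$ and has no neighbor in $B$ outside the square. So $B$ is the square.
\end{proof}

Applied to $P$ itself, Lemma~\ref{l:tree} already gives a ranking of depth 2. To get bounds in terms of $k$, we need a backbone that is periodic away from the vertices of $P$. The \emph{surroundings} of a rectangle are the rectangle enlarged by 10 pixels in every direction.

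\begin{lemma}\label{l:part}
Let $Z\subseteq P$ contain all pixels that touch a vertex of $P$. Then $P$ can be partitioned into $\bO(|Z|)$ parts of three kinds:
\begin{itemize}
\item single pixels;
\item \emph{shafts}: vertical paths whose surroundings avoid $Z$ and meet $P$ in a union of complete columns of the surroundings;
\item \emph{slabs}: rectangles made of bars, whose surroundings avoid $Z$ and meet $P$ in a union of complete rows of the surroundings.
\end{itemize}
\end{lemma}

\begin{proof}
A rectangle that avoids $Z$ has no vertex of $P$ in its interior. Every boundary edge of $P$ that enters it therefore crosses it completely, and these edges are all vertical or all horizontal. So the rectangle meets $P$ in complete columns or in complete rows.

Call a pixel \emph{near} if its $L_\infty$-distance from $Z$ is at most 10, and call a bar \emph{special} if it contains a near pixel. There are $\bO(|Z|)$ of each. In special bars, take as single pixels all near pixels and all pixels within distance 10 of an end of the bar. What remains of these bars are $\bO(|Z|)$ vertical paths. The surroundings of such a path avoid $Z$ and contain a complete column in $P$, so the path is a shaft.

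The surroundings of any other bar avoid $Z$ and contain a horizontal boundary edge, so they meet $P$ in complete rows. In particular, the two neighboring bars span the same rows. Maximal sequences of non-special bars are therefore slabs. Each has a special bar of the same height on its left, and different slabs have different such bars.
\end{proof}

A \emph{piece} of a backbone $S$ is a connected subset. Its \emph{ports} are the edges of $S$ with exactly one end in it. An \emph{atom} is a piece of one of four kinds.
\begin{itemize}
\item A single pixel.
\item A $2\times2$ \emph{square} with one port at each pixel.
\item A \emph{chain} of length $\ell$. It consists of translates $U,U+v,\dots,U+(\ell-1)v$ of a tree $U$ with at most three pixels, the \emph{unit}, where $v$ is $(2,0)$ or $(0,2)$. All translates have the same outer glues and two ports in the same positions, one leading backward and one forward.
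\item A \emph{comb}. It consists of a horizontal path, the \emph{spine}, and vertical paths, the \emph{teeth}, rising from every second pixel. The spine is a chain if the edges to the teeth are disregarded. The teeth are translates of each other with the same outer glues, and their only ports lead to the spine. Each tooth consists of $\bO(1)$ pixels and at most one chain.
\end{itemize}
Every atom has at most four ports. A backbone is \emph{compact} if it can be partitioned into $\bO(k)$ atoms whose contraction gives a tree without parallel edges.

\begin{lemma}\label{l:back}
Every polyomino has a ranking of depth 4 with a compact backbone.
\end{lemma}

\begin{proof}
\step{Thinning.}
The \emph{pattern} of $(x,y)$ records which of $(x-1,y)$, $(x,y)$, $(x+1,y)$ lie in $P$. We \emph{drop} a pixel $(x,y)\in P$ if all of the following hold:
\begin{itemize}
\item $x$ is odd, and the pixel has a horizontal neighbor in $P$;
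\item $(x,y-1)$ has the same pattern;
\item $(x,y+1)$ has the same pattern or is not in $P$.
\end{itemize}
Let $Q$ be the set of remaining pixels.

Consider a maximal vertical path of dropped pixels. They all have the same pattern. So does the pixel below the path, and so does the pixel above it if that is in $P$. All neighbors of the path in $P$ are therefore connected in $Q$, by way of the adjacent even columns and the pixel below. Hence $Q$ is connected.

\step{The cycle rank of $Q$.}
Apply Lemma~\ref{l:part} with $Z$ the set of $\bO(k)$ pixels touching a vertex. A shaft is either dropped entirely, or it is kept entirely and has no horizontal neighbor in $Q$. In a slab and in the two bars next to it, $Q$ consists of the bottom row and the even columns. So $Q$ meets each part in a tree or not at all, and at most four edges of $Q$ leave each part. Its cycle rank is thus $\bO(k)$.

\step{The ranking.}
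Apply Lemma~\ref{l:tree} to $Q$. Give rank 0 to $S$, rank 1 to $X_W$ and rank 2 to $X_B$. A dropped pixel gets rank 3 or 4 according to the parity of $y$. Each nonzero rank is then an independent set. A pixel of $X_W$ has a neighbor in the connected set $Q\setminus X_B$; this neighbor is black and hence in $S$. A pixel of $X_B$ has a white neighbor in $Q$. A dropped pixel has a horizontal neighbor in $Q$. So this is a ranking.

\step{The atoms.}
Apply Lemma~\ref{l:part} again, after adding the $\bO(k)$ pixels of $X_B\cup X_W$ to $Z$. In shafts and slabs, $S$ agrees with $Q$ and has the form described above. The outer glues at a pixel of a shaft or slab depend only on its coordinates modulo 2 and on $P$ within distance 10.

A shaft in $S$ is therefore a chain plus at most one pixel. In a slab, the outer glues repeat under the shift $(2,0)$. Along a tooth they repeat under the shift $(0,2)$, except within distance 10 of its ends. After splitting off at most one bar, $S$ meets the slab in a comb, or in a chain if the slab has height one. The bar that was split off contributes $\bO(1)$ pixels and at most one chain.

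In shafts and slabs, no two vertically adjacent pixels both have a horizontal neighbor in $S$. So the $2\times2$ squares of $S$ consist of single-pixel parts, and we can take them as atoms. All other atoms are subtrees of the tree obtained by contracting the squares, so $S$ is compact.
\end{proof}

\subsection{Assembling the Backbone}\label{s:asm}

For the edges inside $S$ we use six new glues, called \emph{colors}. All supertiles in this subsection are fully connected and carry the prescribed outer glues. We do not distinguish supertiles with the same shape and the same exposed glues, since they behave identically. The basic step is the following.

\begin{quote}
\textbf{Joining rule.} Let $A$ and $B$ be disjoint adjacent pieces, and let the edges that are ports of $A$ or $B$ have pairwise different colors. Then a bin with inputs $A$ and $B$ has the unique terminal supertile $A\cup B$.
\end{quote}

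Indeed, outer glues do not bind. The only exposed sides that can bind are the two sides of a common port. They put $A$ and $B$ in the correct position, and $A\cup B$ no longer exposes them.

A \emph{formula} is a rooted binary tree with a supertile, its \emph{value}, at each node. The value of an inner node is the unique terminal supertile obtained by mixing the values of its two children. The value of a leaf is a tile or a chain with two different colors on its ports. A formula is \emph{balanced} if, for a constant $K$, each node has at most half as many leaves below it as its $K$th ancestor. Let $M=\lceil n^2/k\rceil$.

\begin{lemma}\label{l:formula}
A compact backbone of area $\bO(n^2)$ is the value of a balanced formula with $\bO(k)$ leaves, all of whose chains have length at most $M$. Six colors suffice, and five if no atom is a square.
\end{lemma}

\begin{proof}
\step{Shortening the atoms.}
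Dissolve each comb whose teeth have more than $M$ pixels into the pixels of its spine and the pixels and chains of its teeth. Then cut every chain or comb of length greater than $M$ into chains or combs of length at most $M$. An atom of area $a$ is replaced by $\bO(1+a/M)$ atoms, so there are still $\bO(k)$ atoms. They form a tree of maximum degree at most four.

\step{Splitting the tree.}
Let $A$ be a subtree with at most three ports and let $v$ be a node of $A$. To \emph{split $A$ at $v$}, we separate the components of $A-v$ from the rest one at a time, starting with those that contain an end of a port of $A$. While such components are separated, the number of ports of the rest does not grow. Afterwards all ports of the rest are at $v$. So the rest always has at most four ports. The split takes at most four levels, each of which cuts one edge.

A subtree with at most two ports is split at a node that leaves components of at most half its size. These components have at most three ports. A component with three ports is split again, at the node that lies on all three paths between the ends of its ports. The resulting components have at most two ports. Thus within eight levels we reach single atoms or subtrees of half the size with at most two ports, and we recurse.

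We color the edges from the top down. Each cut edge gets a color that differs from those of the at most four ports of the piece being cut. Five colors suffice, and the joining rule applies at every node.

\step{The atoms.}
Pixels and chains are leaves. A square is cut into two dominoes, which needs six colors, and each domino is cut into two pixels.

For a comb, give all edges between spine and teeth one color $\gamma$. The tooth is a path of $\bO(1)$ pixels and chains, and is built by the joining rule. The spine is a leaf, in which $\gamma$ on the north sides is treated as an outer glue. This is legitimate because all edges and ports of the spine are horizontal, so no part of it exposes $\gamma$ to the south. Now mix the spine and the tooth. The only possible bond attaches a tooth to a free north side with color $\gamma$, and teeth do not obstruct each other. So the comb is the unique terminal supertile.

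Each atom has a formula with $\bO(1)$ leaves, so the whole formula is balanced and has $\bO(k)$ leaves.
\end{proof}

\begin{lemma}\label{l:sched}
For every $b$ above a constant, the value of the formula of Lemma~\ref{l:formula} can be assembled with $\bO(b+\log k)$ bins in $\bO(H/(b\log b)+\log n+\log b)$ stages.
\end{lemma}

\begin{proof}
Let $L=\lceil\log(M+1)\rceil$, so that all chain lengths are below $2^L$ and $kL=\bO(H)$. Let $\lambda=\lfloor\varepsilon\log b\rfloor\ge1$ for a small constant $\varepsilon>0$, and put
\[
x=\max\{1,\lfloor\lambda/L\rfloor\},\qquad \Delta=\lceil L/\lambda\rceil .
\]
Then $\Delta/x=\bO(L/\lambda)$.

Consider a subtree with $y$ leaves in a balanced formula, and let $z>0$. The nodes with more than $2^iz$ and at most $2^{i+1}z$ leaves form at most $K$ antichains. Summing over $i$ shows that $\bO(y/z)$ nodes have more than $z$ leaves. A node of height $\eta$ has at least $2^{\lfloor\eta/K\rfloor}$ leaves, so $\bO(y2^{-\eta/K})$ nodes have height at least $\eta$.

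Turn every maximal node with at most $x$ leaves into a leaf. A node with $y>x$ old leaves then has $\Theta(y/x)$ new ones. So the \emph{reduced formula} has $\bO(1+k/x)$ leaves and is balanced, with a larger constant $K$.

\step{Supplying the leaves.}
We claim that after $\bO(L+\lambda)$ stages of preparation, any $b$ leaves of the reduced formula can be produced in $\bO(\Delta)$ stages, as often as needed, with $\bO(b)$ bins in total.

There are $\bO(1)$ units and pairs of end colors, and we always build chains in all these variants. Chains of length 1 take $\bO(1)$ stages. By the joining rule, a chain with end colors $(\alpha,\beta)$ arises from two shorter ones with end colors $(\alpha,\gamma)$ and $(\gamma,\beta)$, for a third color $\gamma$.

Suppose first that $L\le\lambda$. There are only $2^{\bO(xL)}\le b$ formulas with at most $x$ leaves, if $\varepsilon$ is small enough. We build all chains of length below $2^L$ in $\bO(L)$ stages by doubling. In $x$ further stages we build the values of those small formulas that occur, once each. We store them, and the claim follows.

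Now suppose that $L>\lambda$, so that $x=1$. Write chain lengths with $\Delta$ digits in base $B=2^\lambda$. \emph{Table $i$} holds the chains of lengths $aB^i$ for $1\le a\le B$, in $\bO(B)$ bins. It is built from its entries with $a=1$ in $\lambda$ stages, and its entries with $a=B$ start table $i+1$. So we can run through all tables in $\bO(L)$ stages. A required chain is built in one bin by appending one table entry for each nonzero digit, in any order. The joints are colored alternately with two colors other than the two end colors.

If $\Delta\le\lambda$, we store all tables, and $b$ chains are built in parallel in $\Delta$ stages. Otherwise let $J=\lceil\Delta/\lambda\rceil$ and store the at most $\lambda$ tables $0,J,2J,\dots$. To build $b$ chains we run phases $j=0,\dots,J-1$. In phase $j$ we hold working copies of the tables $j,J+j,2J+j,\dots$. All chains receive the corresponding digits in $\lambda$ stages, and in $\lambda$ more stages each working copy is replaced by the next table. This takes $\bO(J\lambda)=\bO(\Delta)$ stages and $\bO(b+\lambda B)=\bO(b)$ bins, which proves the claim.

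\step{Evaluating the reduced formula.}
Call its maximal nodes with at most $b$ leaves \emph{batches}. There are $r=\bO(1+k/(xb))$ batches, each of height at most some $h=\bO(\log b)$. The batches and their ancestors form a \emph{top tree} of depth $\bO(\log k)$. Number its nodes in postorder, and proceed in rounds of $\bO(\Delta)$ stages.
\begin{itemize}
\item If node $p$ is a batch, its leaves are supplied in round $p$, and its nodes of height $\eta\ge1$ are mixed in round $p+\eta$.
\item Any other node $p$ of the top tree is mixed in round $p+h$.
\end{itemize}
Every value is stored until its parent is mixed. Node $p$ is ready by round $p+h$, so children are always ready in time.

In a given round, at most one batch was started $\eta$ rounds earlier, for each $\eta\le h$. It occupies $\bO(1+b2^{-\eta/K})$ bins, because it holds only its root or children of nodes of height at least $\eta$. These numbers sum to $\bO(b)$. The remaining stored nodes of the top tree form the stack of a postorder traversal, so there are $\bO(\log k)$ of them.

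Overall, we use $\bO(b+\log k)$ bins, and the number of stages is
\[
\bO\big(L+\lambda+\Delta(r+h)\big)=\bO\Big(\frac{kL}{b\lambda}+L+\log b\Big).\qedhere
\]
\end{proof}

\subsection{Polyominoes with or without Holes, Scale 1}\label{s:main}

\begin{theorem}\label{th:main}
There is a constant $C$ such that for every polyomino $P$ and every $b\ge C\log k$, a $\tau=1$ staged assembly system assembles $P$ fully connected and at scale 1, with $\bO(1)$ glues, $\bO(1)$ tile types, $b$ bins and
\[
\bO\Big(\frac{k\log(2+n^2/k)}{b\log b}+\log n\Big)
\]
stages.
\end{theorem}

\begin{proof}
Since $H=\bO(n^2)$, the bound is $\bO(\log n)$ already for $b=\Theta(n^2)$, so we may assume $b=\bO(n^2)$. Take the backbone of Lemma~\ref{l:back} and its formula from Lemma~\ref{l:formula}. Apply Lemma~\ref{l:sched} with a sufficiently small constant fraction of $b$; for large $C$ this uses at most $b$ bins. Finally, Lemma~\ref{l:fill} completes the shape in four stages. The glues are the six colors and the filling glues for depth 4, so their number and the number of tile types are absolute constants.
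\end{proof}

Choosing $b=\Theta(k/\log k)$ or $b=\Theta(n^2/\log^2n)$ gives the following.

\begin{corollary}\label{cor}
Every polyomino can be assembled fully connected, at scale 1 and $\tau=1$, with $\bO(1)$ glues, $\bO(\log n)$ stages and $\bO(\min\{k/\log k,\ n^2/\log^2n\})$ bins.
\end{corollary}

\subsection{Scale 2 with 19 Glues}\label{s:two}

\begin{theorem}\label{th:two}
The bounds of Theorem~\ref{th:main} and Corollary~\ref{cor} can be achieved for $P^2$ with 19 glues.
\end{theorem}

\begin{proof}
\step{A spanning tree.}
Let $e=(1,0)$ and $u=(0,1)$. Let $G$ be the connected subgraph of $P$ that contains all vertical edges and the lowest edge between any two adjacent bars. Call a lowest edge $\{p,p+e\}$ \emph{forced} if $p-u\in P$. In this case $p+e$ is the bottom pixel of its bar, so at most one forced edge enters each bar from the left. The vertical and forced edges therefore form a forest, which we extend to a spanning tree $T$ of $G$. For every horizontal edge $\{p,p+e\}$ of $P$ that is not in $T$,
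\begin{equation}\label{eq}
p-u\in P\quad\text{implies}\quad p-u+e\in P .
\end{equation}

\step{The ranking.}
For $p\in P$, the pixels $2p$ and $2p+u$ get rank 0, and $c_p=2p+e+u$ gets rank 2. The pixel $a_p=2p+e$ gets rank 1 if $\{p,p+e\}$ is an edge of $P$ outside $T$, and rank 0 otherwise. This is a ranking of $P^2$. Its backbone $S$ is a subdivision of $T$ with some pendant pixels, so it is a tree.

\step{Compactness.}
In the partition of Lemma~\ref{l:part}, the graph $G$ induces a path on each shaft, and the bottom row together with all bars on each slab. At most four edges of $G$ leave each part. So $G$ has cycle rank $\bO(k)$, and only $\bO(k)$ of its edges are missing from $T$. Add their ends to $Z$ and partition again. As in Lemma~\ref{l:back}, the outer glues are periodic along shafts and slabs. Within the scaled parts, $S$ is a chain for a shaft, a comb for a slab, and at most three pixels otherwise. So $S$ is compact and has no squares, and Lemmas~\ref{l:formula}, \ref{l:sched} and~\ref{l:fill} apply with five colors.

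\step{Counting glues.}
The west and south neighbors of $c_p$ are earlier. Its east and north neighbors are earlier or absent. This gives four labels, which need $4+2=6$ filling glues on horizontal edges and 6 on vertical edges.

For $a_p$ of rank 1, the west and east neighbors are earlier. The north neighbor $c_p$ has one of two labels, since $p+e\in P$. The south neighbor is absent or, by~\eqref{eq}, has the one label with four earlier neighbors. This gives four labels, which need 8 filling glues on horizontal edges.

A glue on a horizontal edge never meets one on a vertical edge, so the two kinds can share their names. In total we use $14+5=19$ glues.
\end{proof}

\section{A Matching Lower Bound}\label{s:lower}

A mix graph can hold about $b^2$ bits per stage. We show that for suitable thin shapes only $\bO(b\log b)$ of them have any effect.

\begin{theorem}\label{th:lower}
Fix $t$. For all $n$, all $4\le k\le n^2$ and all $b\ge2$, there is a polyomino $P$ with at most $k$ vertices and bounding square of side $n$ with the following property. Every system with $t$ tile types and $b$ bins that assembles $P$ at scale 1, at any temperature, has $\Omega(H/(b\log b)+\log n)$ stages.
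\end{theorem}

\begin{proof}
It suffices to prove the two terms separately. All shapes $P$ below are trees. Consider a system with $s$ stages that assembles $P$, and delete all bins that have no path to the output bin.

Every producible supertile is the start of a \emph{derivation}: it grows until it is terminal, passes to a next bin, and so on, until it is terminal in the output bin. So it is a translate of a subtree of $P$. Consequently, each combination creates exactly one adjacency, whose bond has strength at least $\tau$. If a producible supertile is made of several inputs of its bin, then any connected union of these inputs is also producible.

\step{The term $\log n$.}
This is known~\cite{CMS2}, and we recall the argument. Let $P$ be the $1\times n$ line. If a producible line were made of more than $t$ inputs, two of them would begin with the same tile type. The section from the first to just before the second could then be repeated indefinitely. So lengths grow by a factor of at most $t$ per stage, and $s=\Omega(\log n)$. For bounded $k$ we have $H=\bO(\log n)$, so from now on $k$ is sufficiently large.

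\step{The hard shapes.}
Let $m=\lceil\sqrt k/100\rceil$. The shape has a \emph{trunk} $\{0\}\times\{0,\dots,10m\}$ and $m$ \emph{arms}. Arm $i$ is a path that starts at $(1,10i)$ and runs to the right until column $n-1$, within the rows $10i$ and $10i+1$. It has one pixel in each column, except at its \emph{switches}, where it has two and changes the row.

Arm $i$ has switches in the columns $2$ and $2i+3$. The section between them, including both switches, is its \emph{tag}. In addition there are $j=\lfloor k/1000\rfloor$ switches, placed freely on the arms in odd columns strictly between $n/2$ and $n-1$. All distances between consecutive switches of an arm, or between the trunk and a first switch, are even, except within tags. So each tag has exactly one translate in $P$.

These shapes have at most $4+12m+4j\le k$ vertices. There are at least $n\sqrt k/500$ positions for the free switches, so the number of shapes is at least $(2n/\sqrt k)^j=2^{\Omega(H)}$.

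\step{Strips.}
A \emph{strip} is a producible supertile that lies within two rows. Its \emph{signature} consists of the contents of its first and of its last column, and of whether these columns coincide. There are $\bO(1)$ signatures. We claim:
\begin{quote}
(1) Two strips that are producible in the same bin and have the same signature have the same shape.
\end{quote}
This is clear for strips within one column. Let $A$ and $A'$ be wider strips with the same signature, and let $W$ be any producible supertile that contains $A$. Then $A$ lies along one arm, possibly with its first column in the trunk. The rest of $W$ touches $A$ only in its first and last column. It consists of a \emph{right part}, which continues the arm, and a \emph{left part}.

Form $W[A']$ by replacing $A$ with $A'$, keeping the first column and the left part in place, and translating the right part together with the last column. This preserves the bonds to both parts. It also creates no overlap: $A'$ and the right part stay within two rows of the first column of $A$, far from all other arms.

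Take a derivation that starts at $A$, and replace each of its supertiles $W$ by $W[A']$. All combinations remain valid. Terminal supertiles also remain terminal. For if $W[A']$ combined with some $Y$, the result would be producible, and replacing $A'$ by $A$ in it would show that $W$ combines with $Y$. So we obtain another terminal supertile of the output bin. It has shape $P$, with the trunk in the same place. Thus $A$ and $A'$ have equal size, have the same first column and run along the same arm. This proves~(1).

\step{Remainders.}
A supertile that contains the tag of arm $i$ has a unique position in $P$. It covers this arm from the tag up to some pixel, its \emph{tip}. The \emph{type} of the tip consists of its tile type and the direction of the step leading to it. The \emph{remainder} is the sequence of steps of the arm beyond the tip. We claim:
\begin{quote}
(2) Among the inputs of one bin, tips of the same type have the same remainder.
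\end{quote}
A supertile that attaches at a tip is a strip. It lies within one row of the tip and not to its left. The only tiles already in this region are the tip and possibly its predecessor. So whether a strip can attach there depends only on the type of the tip.

Let $X$ and $X'$ be inputs with tips of the same type. Take a derivation that starts at $X'$, and let $X$ pass through the same bins. In each bin, first attach at the tip of $X$ the strips that are attached at the tip of $X'$. Then let the result grow until it is terminal. This growth adds nothing at the tip, since the same strip could otherwise attach to the terminal supertile in the derivation from $X'$. In the output bin, the arm of $X$ has therefore been completed by the remainder of $X'$. This proves~(2).

\step{Describing the shape.}
We make three kinds of records.
\begin{itemize}
\item For each bin and each signature occurring in it, we record how one such strip arises. It is a single tile, or it comes from a specified bin of the previous stage, or it combines two strips with specified signatures. In the last case the bond lies in their first or last columns, so there are $\bO(1)$ ways to combine them. By~(1) and induction on stage and size, these records determine the shapes of all strips.
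\item For each bin and each type of tip among its inputs, we fix one derivation. The inputs attached beyond the tip in this bin form one strip, or nothing. We record its signature and attachment, the next bin, and the new type of the tip. By~(2) and backward induction on the stage, these records determine all remainders.
\item Fix one way of assembling the final supertile from tiles. For each arm, consider the bin in which its tag is first contained in one supertile. The input that contains the last pixel of the tag does not contain the whole tag, so it lies within the arm. Together with the inputs attached beyond it in this bin, it forms a strip that reaches from the tag to the tip. We record the bin, the signature and position of this strip, the next bin, and the type of the tip. Together with the other records, this determines the arm.
\end{itemize}
The first two kinds take $\bO(\log b)$ bits per bin, and the third takes $\bO(\log(sbn))$ bits per arm. If all hard shapes can be assembled in $s$ stages, then
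\[
sb\log b+m\log(sbn)=\Omega(H).
\]
If $sb>n^3$, then $sb\log b=\Omega(H)$ holds trivially. Otherwise the second term is $\bO(\sqrt k\log n)$. Its ratio to $H$ is $\bO(1/\sqrt k)$ for $k\le n$ and $\bO(\log k/\sqrt k)$ for $k>n$, so it is negligible for large $k$. In both cases $s=\Omega(H/(b\log b))$.
\end{proof}

In particular, unscaled assembly in $\bO(\log n)$ stages needs $\Omega(k/\log k)$ bins in the worst case if $k\le n^{2-\delta}$ for a fixed $\delta>0$, and $\Omega(n^2/\log^2n)$ bins if $k=\Theta(n^2)$. Both bounds of Corollary~\ref{cor} are therefore tight in these ranges.

\section{Future Work}

Theorems~\ref{th:main} and~\ref{th:lower} settle the trade-off between stages and bins for unscaled shapes when $b\ge C\log k$. We have not settled the range below this threshold. There the lower bound still holds, but our construction needs $\bO(\log k)$ bins to store finished subtrees. Can every polyomino be assembled at scale 1 with a constant number of glues and a constant number of bins?

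It would also be good to bring the number of glues at scale 1 close to the 19 needed by our construction at scale 2. Most of them come from filling pixels that are adjacent to other filling pixels. Can the two independent sets of Lemma~\ref{l:tree} be replaced by a single one, if the backbone is only required to have bounded treewidth?

\end{document}
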